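\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{conj}{Conjecture (Paulin)}
\newtheorem*{thmll}{Theorem (Level Lowering)}
\newtheorem*{thmlr}{Theorem (Level Raising)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vf}{V_{\F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fr}{\mathrm{Fr}}
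\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{Level Raising and Lowering on the Eigencurve by Mazur's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At certain points of the $p$-adic eigencurve, the local Langlands
correspondence at a prime $l\neq p$ produces a one dimensional representation
of $GL_2(\Q_l)$. Paulin proved, under hypotheses at $p$ and on the residual
representation, that a generically special and a generically principal series
component meet at such a point. We give a short proof which needs only the
irreducibility of the $p$-adic Galois representation. Both components come
from a single exact sequence, supplied by the reduction of the modular curve
modulo $l$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix distinct primes $p$ and $l$, and write $\pi$ for the Tate normalised local
Langlands correspondence for $GL_2(\Q_l)$. A cuspidal eigenform $f$ of weight
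at least two has a local component $\pi_{f,l}$, and its $p$-adic Galois
representation gives a Frobenius semisimple Weil-Deligne representation at
$l$. By Carayol \cite{Car}, $\pi$ takes the second of these to the first. In
particular it always returns an infinite dimensional representation.

Every point $x$ of the eigencurve also has a Galois representation $V_x$, and
so a Weil-Deligne representation $(\rho_{x,l},N_x)$. Paulin \cite{P1} showed
that compatibility persists outside a discrete set. On the irreducible locus
it can break down only where $\pi(\rho_{x,l},N_x)$ is one dimensional. This
means that, locally at $l$, $V_x$ is the direct sum of two characters whose
ratio is the cyclotomic character $\chi$.

Let $S$ be a finite set of places of $\Q$ containing $l$, $p$ and $\infty$.
Let $\vf$ be a two dimensional modular representation of $G_{\Q,S}$ over a
finite field $\F$ of characteristic $p$, and let $\cE$ be the cuspidal
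eigencurve over $\vf$ (see \S5). An irreducible component is
\emph{generically special}, or \emph{generically principal series}, if
$\pi(\rho_{y,l},N_y)$ is of that type at all of its points $y$ outside a
discrete set. The following analogue of Ribet's level raising and lowering
theorems is proposed in \cite{P2}.

\begin{conj}
If $x\in\cE$ and $\pi(\rho_{x,l},N_x)$ is one dimensional, then $x$ lies on
both a generically special and a generically principal series component.
\end{conj}

\noindent
We prove it on the irreducible locus.

\begin{thma}
Assume that $S\setminus\{l,p,\infty\}\neq\emptyset$. Let $x\in\cE$ be such
that
\begin{enumerate}
\item $V_x$ is absolutely irreducible;
\item $\pi(\rho_{x,l},N_x)$ is one dimensional.
\end{enumerate}
Then $x\in\cZ\cap\cZ'$, where $\cZ$ is a generically special and $\cZ'$ a
generically principal series irreducible component of $\cE$.
\end{thma}

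The main theorem of \cite{P2} is this statement under further hypotheses:
$\End(\vf)=\F$; at $p$, $\vf$ is $p$-distinguished and not a twist of an
extension of the cyclotomic by the trivial character; and at $p$, $V_x$ is
absolutely irreducible with restricted Hodge-Tate weights. None of these is
used here, and $p=2$ is allowed. The auxiliary prime in $S$ only serves to
make the moduli problem representable, and we remove it in a closing remark.

Here is the argument. After a twist, $V=V_x$ is unramified at $l$, and
Frobenius $F$ has eigenvalues $\alpha$ and $l\alpha$. Let $A$ and $B$ be the
generalised $x$-eigenspaces in overconvergent cohomology, at level prime to
$l$ and at level $\Gamma_0(l)$ respectively. Let $I$ be the inertia group at
$l$. There are maps
$$A^{\oplus2}\xrightarrow{\ i\ }B^I\xrightarrow{\ r\ }A^{\oplus2},$$
given by the two degeneracy maps and by restriction to the two components of
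the special fibre. The map $r$ is onto, and $\delta=F^2-\alpha^2$ kills its
kernel. The determinant of $ri$ is $-\delta$. On $V$ the operator $\delta$ is
neither zero nor invertible, and every non-zero Hecke and Galois submodule of
$B$ or $A^{\oplus2}$ contains $V$. It follows at once that $A\neq0$, and that
$i:A^{\oplus2}\to B$ is injective but not surjective. The first statement
gives the principal series component and the other two give the special one.

Paulin's proof is quite different. He bounds the dimensions of global
trianguline deformation spaces, and passes from Kisin's space $X_{fs}$
\cite{Kis} to $\cE$ by a theorem of Emerton \cite{Em}, which rests on the
$p$-adic local Langlands correspondence. The closest earlier work is Newton's.
He proved level raising for definite quaternion algebras in \cite{N1}, and for
residually irreducible points of the eigencurve in \cite{N2}. Like Ribet
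\cite{R1}, he combines Ihara's lemma with a duality; in \cite{N2} this is
Poincar\'e duality for completed homology, followed by the Jacquet functor.
For level lowering, $p$-adic forms of Mazur's principle were proved with
completed cohomology by Emerton \cite[Theorem 6.2.4]{Em} and Newton \cite{N3}.

Our proof that $A\neq0$ is Mazur's principle \cite[\S6]{R2} with
distribution coefficients, and the geometry behind it is classical. The
simplification is that the same principle, applied to $\ker i$, also gives
level raising. Ihara's lemma comes out of the argument instead of going into
it, and no duality, completed cohomology or deformation theory is needed. The
use of Galois irreducibility together with nearby cycles to obtain statements
of Ihara type appears, for unitary Shimura varieties, in Boyer's work
\cite{Boy}.

\subsection*{Arrangement of the Paper}
In \S2 we recall overconvergent cohomology and its Galois action. In \S3 we
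construct $r$ and compute $ri$. In \S4 we prove level lowering and raising for
the spaces $A$ and $B$. In \S5 we recall the eigencurve and deduce Theorem A.

\section{Overconvergent Cohomology of Modular Curves}
\noindent
This section fixes notation for Stevens' coefficient systems, viewed as
\'etale sheaves as in \cite{AIS}. Put $G=G_{\Q,S}$. We write $F_q$ for a
geometric Frobenius at $q$, put $F=F_l$, and let $I$ be the inertia group at
$l$. Coefficients lie in a finite extension $K/\Q_p$ with integers $\cO$,
which we enlarge freely. Let $M\geq5$ be an integer prime to $lp$ whose prime
factors lie in $S$.

Let $Y/\Z[1/Mp]$ be the affine curve classifying triples $e=(E,P,C)$, where
$E$ is an elliptic curve, $P$ a point of exact order $M$ and $C$ a subgroup of
order $p$. An isogeny of triples must take $P$ to $P'$ and $C$ onto $C'$. Let
$Y'$ classify isogenies of triples of degree $l$, and let
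$\pi_1,\pi_2:Y'\to Y$ be the source and target maps. The fundamental groups of
$Y(\mathbb{C})$ and $Y'(\mathbb{C})$ are
$$\Gamma=\Gamma_1(M)\cap\Gamma_0(p),\qquad\Gamma'=\Gamma\cap\Gamma_0(l).$$
Both are free of finite rank.

Let $\kappa:\Z_p^\times\to K^\times$ be a continuous character. Given $e$,
consider the linear forms $u:T_pE\to\Z_p$ whose reduction modulo $p$ is
non-zero on $C$. In a suitable basis they are the pairs
$(u_1,u_2)\in\Z_p^\times\times\Z_p$. Fix a large $n$, and take the Banach space
of functions $\kappa(u_1)g(u_2/u_1)$ with $g$ analytic on each coset of
$p^n\Z_p$. It does not depend on the basis. Let $\cD_\kappa(e)$ be its dual. An
isogeny $e\to e'$ induces a map $\cD_\kappa(e')\to\cD_\kappa(e)$, which is an
isomorphism when the degree is prime to $p$. Multiplication by an integer $a$
prime to $Mp$ induces $\kappa(a)$. We use the universal isogeny to identify
$\pi_2^*\cD_\kappa$ with $\pi_1^*\cD_\kappa$ on $Y'$, and call this
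$\cD_\kappa$ again.

With its weak topology, the unit ball of $\cD_\kappa$ is a countable inverse
limit of finite modules $L_m$ for the Iwahori subgroup of $GL_2(\Z_p)$. Each
$L_m$ is a locally constant \'etale sheaf on $Y$. By cohomology with
coefficients in $\cD_\kappa$ we mean $(\varprojlim_mH^j(-,L_m))[1/p]$. Put
$$H=H^1(Y_{\bar\Q},\cD_\kappa)=H^1(\Gamma,\cD_\kappa),\qquad
H'=H^1(Y'_{\bar\Q},\cD_\kappa)=H^1(\Gamma',\cD_\kappa).$$
Isogenies act on the projective system $(L_m)$, so the usual correspondences
give an action of
$$\T=K[\,U_p,\ T_q,\ S_q\ :\ q\notin S\,]$$
which commutes with $G$. For any prime $q\nmid Mp$, including $l$, the operator
$S_q=\kappa(q)\langle q\rangle$ is the one defined by the isogeny
$q:(E,P,C)\to(E,qP,C)$. We have the $\T[G]$-linear map
$$i:H^{\oplus2}\to H',\qquad i(a,b)=\pi_1^*a+\pi_2^*b.$$

Both $H$ and $H'$ have slope decompositions for $U_p$, whose pieces of bounded
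slope are finite dimensional and independent of $n$ \cite[\S\S2--3]{Han}.
Hence, if $x:\T\to K$ is a $K$-algebra map with $x(U_p)\neq0$, the generalised
$x$-eigenspaces
$$A_x\subset H,\qquad B_x\subset H'$$
are finite dimensional $\T[G]$-direct summands. They are the localisations of
$H$ and $H'$ at $\ker x$.

\begin{lem}\label{basic}
\begin{enumerate}
\item $H^0(\Gamma,\cD_\kappa)=H^0(\Gamma',\cD_\kappa)=0$.
\item $G$ acts continuously on $A_x$ and $B_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An invariant distribution is translation invariant, so it kills every
$g(z+p^n)-g(z)$. Each function which is polynomial on the cosets of $p^n\Z_p$
has this form, and such functions are dense.

(2) Choose elements of the profinite module $\varprojlim H^1(Y_{\bar\Q},L_m)$
whose images form a basis of $A_x$, and let $\Lambda$ be their $\cO$-span. The
closed sets $\{g:p^jg\Lambda\subset\Lambda\}$, $j\geq0$, cover $G$. By Baire's
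theorem one of them has an interior point. The homomorphism $G\to GL(A_x)$ is
continuous at that point, hence everywhere. The same proof applies to $B_x$.
\end{proof}

\section{Local Galois Actions}

\subsection{The Action at $l$}
We recall the model of Deligne and Rapoport \cite[V.1, VI.6]{DR}. Write
$\bar s$ and $\bar\eta$ for the geometric special and generic points of
$\mathrm{Spec}\,\Z_l$. Over $\Z_l$ the curve $Y$ is smooth and $Y'$ is regular
and semistable. Each is the complement, in a proper curve, of an \'etale
divisor of cusps contained in the smooth locus. The fibre $Y'_{\bar s}$ is the
union of two copies of $Y_{\bar s}$, embedded by
$$j_1(e)=(\Fr:e\to e^{(l)}),\qquad
j_2(e)=(\Ver:e^{(l)}\to\langle l\rangle e).$$
They cross transversally at the finite set $\Sigma$ of supersingular points.
We have $j_1^*\cD_\kappa=\cD_\kappa$, and the isogeny $\Fr$ identifies
$j_2^*\cD_\kappa$ with $\cD_\kappa$. The operator on cohomology defined by
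$\Fr:e\to e^{(l)}$ is the geometric Frobenius $F$, because this isogeny is the
relative Frobenius of each \'etale group scheme $E[p^m]$. Set
$$\delta=F^2-S_l.$$

\begin{prop}\label{local}
The group $I$ acts trivially on $H$. There is a surjection
$r:(H')^I\to H^{\oplus2}$, commuting with $\T$ and $F$, such that
\begin{enumerate}
\item $\delta$ kills $\ker r$;
\item $ri(a,b)=(a+Fb,\ Fa+S_lb)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=L_m$. Put $r=(j_1^*,j_2^*)$. The Mayer-Vietoris sequence of the two
components is
\begin{equation}\label{mv}
H^0(Y_{\bar s},L)^{\oplus2}\to H^0(\Sigma,L)\xrightarrow{\ \partial\ }
H^1(Y'_{\bar s},L)\xrightarrow{\ r\ }H^1(Y_{\bar s},L)^{\oplus2}\to0.
\end{equation}
The sheaf $L$ has order prime to $l$, and it is tame along the cusps because
their generic points have characteristic zero. So the cusps contribute no
vanishing cycles \cite[XIII, \S2.1]{SGA}. It follows that
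$H^j(Y_{\bar s},L)=H^j(Y_{\bar\eta},L)$ for all $j$. For $Y'$, the
Picard-Lefschetz theorem \cite[XV, \S\S2--3]{SGA} gives an exact sequence
\begin{equation}\label{pl}
0\to H^1(Y'_{\bar s},L)\to H^1(Y'_{\bar\eta},L)\xrightarrow{\ \beta\ }
H^0(\Sigma,L)(-1),
\end{equation}
and the formula $\sigma-1=\pm\,\partial\circ t_p(\sigma)\circ\beta$ for
$\sigma\in I$. Here $t_p:I\to\Z_p(1)$ is the tame character.

All these groups are finite, so we may take the limit over $m$ and invert $p$
without losing exactness. We find $H=H^1(Y_{\bar s},\cD_\kappa)$, on which $I$
is trivial. By Lemma \ref{basic}(1) the first term of (\ref{mv}) becomes zero,
so $\partial$ becomes injective. The formula for $\sigma-1$ then gives
$(H')^I=\ker\beta=H^1(Y'_{\bar s},\cD_\kappa)$. Thus (\ref{mv}) reads
$$0\to H^0(\Sigma,\cD_\kappa)\xrightarrow{\ \partial\ }(H')^I
\xrightarrow{\ r\ }H^{\oplus2}\to0.$$
This sequence commutes with $F$, since $j_1$ and $j_2$ are defined over $\F_l$.
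It commutes with $\T$ and $S_l$, since these are given by finite \'etale
correspondences over $\Z_l$ which respect $j_1$ and $j_2$.

If $E$ is supersingular, then $\Fr^2:E\to E^{(l^2)}$ has kernel $E[l]$. It is
therefore isomorphic to the isogeny $l:e\to\langle l\rangle e$. Hence
$F^2=S_l$ on $H^0(\Sigma,\cD_\kappa)$, which is (1). Finally
$j_1^*\pi_1^*$, $j_1^*\pi_2^*$, $j_2^*\pi_1^*$ and $j_2^*\pi_2^*$ are the
operators defined by the isogenies $1$, $\Fr$, $\Fr$ and $\Ver\circ\Fr=l$.
This is (2).
\end{proof}

\subsection{The Action away from $S$}
For $q\notin S$ we have the Eichler-Shimura relation
\begin{equation}\label{es}
F_q^2-T_qF_q+qS_q=0\qquad\text{on $H$ and on $H'$}.
\end{equation}
The usual proof \cite[\S4]{Del} applies unchanged. Indeed, as above, $H$ and
$H'$ may be computed modulo $q$. There the correspondence of $q$-isogenies is
the sum of its Frobenius and Verschiebung components, and these contribute
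$F_q$ and $qF_q^{-1}S_q$ to $T_q$.

\section{Level Lowering and Level Raising in Cohomology}
\noindent
Fix $x:\T\to K$ with $x(U_p)\neq0$, and write $A=A_x$, $B=B_x$. Suppose that
$V$ is a continuous two dimensional representation of $G$ on which $F_q$ has
characteristic polynomial
\begin{equation}\label{charpoly}
X^2-x(T_q)X+q\,x(S_q)\qquad(q\notin S).
\end{equation}
We say that $V$ satisfies $(\ast)$ if it is absolutely irreducible, it is
unramified at $l$, and the eigenvalues of $F$ are $\alpha$ and $l\alpha$ for
some $\alpha$.

\begin{lem}\label{copy}
If $V$ is absolutely irreducible, every non-zero $\T[G]$-submodule of
$A^{\oplus2}$ or of $B$ contains a copy of $V$.
\end{lem}

\begin{proof}
Let $W\neq0$ be the subspace of the submodule on which $\T$ acts through $x$.
By (\ref{es}), Lemma \ref{basic}(2) and Chebotarev's theorem, each $g\in G$
satisfies on $W$ its characteristic polynomial on $V$. The theorem of Boston,
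Lenstra and Ribet \cite{BLR} says that, for $V$ absolutely irreducible of
dimension two, a module with this property is a direct sum of copies of $V$.
\end{proof}

\begin{thm}\label{key}
Suppose that $B\neq0$ and that $V$ satisfies $(\ast)$. Then
\begin{enumerate}
\item $A\neq0$;
\item $i:A^{\oplus2}\to B$ is injective;
\item $i:A^{\oplus2}\to B$ is not surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Each diamond operator has finite order and equals $\kappa(q)^{-1}S_q$ for some
$q\notin S$. So the diamond operators act on $A$ and $B$ through a character
$\varepsilon$ modulo $M$. The formula
$\det(F_q|V)=q\kappa(q)\varepsilon(q)$ holds for $q\notin S$. By Chebotarev's
theorem $\det V$ is the corresponding character of
$\mathrm{Gal}(\Q(\mu_{Mp^\infty})/\Q)$, so the formula holds for $q=l$ too.
Hence $S_l$ acts on $A$ and $B$ by $\alpha^2$. On any copy of $V$ the
eigenvalues of $\delta$ are therefore
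$$0\qquad\text{and}\qquad(l^2-1)\alpha^2\neq0.$$
Localising Proposition \ref{local} at $\ker x$ gives a surjection
$r:B^I\to A^{\oplus2}$ whose kernel is killed by $\delta$. It also gives
\begin{equation}\label{ker}
\ker(ri)=\{(-Fb,b)\ :\ b\in A,\ \delta b=0\}.
\end{equation}

(1) By Lemma \ref{copy}, $B$ contains a copy of $V$, and this lies in $B^I$. It
is not killed by $\delta$, so $r\neq0$. Thus $A\neq0$.

(2) The $\T[G]$-module $\ker i$ is killed by $\delta$, by (\ref{ker}). So it
contains no copy of $V$, and it is zero by Lemma \ref{copy}.

(3) If $i$ were onto, then $ri$ would be a surjective endomorphism of the
finite dimensional space $A^{\oplus2}$, hence injective. But $A$ contains a
copy of $V$ by (1) and Lemma \ref{copy}. So $\delta$ has a non-zero kernel on
$A$, and (\ref{ker}) gives a contradiction.
\end{proof}

\section{The Coleman-Mazur Eigencurve}
\noindent
Let $\fX$ be the rigid space of two dimensional pseudo-representations of $G$
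\cite{Ch2}. For $N$ prime to $p$ with prime factors in $S$, let $\cC(N)$ be
the reduced eigencurve of tame level $\Gamma_1(N)$ for the Hecke algebra $\T$.
A point $y$ has a weight $\kappa_y$, indexed so that $z\mapsto z^k$ corresponds
to forms of weight $k+2$. It also has a semisimple representation $V_y$,
normalised by (\ref{charpoly}). (The dual normalisation would not affect
Theorem A.) We use the following standard facts \cite{CM,Buz,Col}.
\begin{itemize}
\item $\cC(N)$ has pure dimension one. Via $y\mapsto(V_y,U_p(y))$ it is the
Zariski closure in $\fX\times\mathbb{G}_m$ of the classical finite slope
eigenforms of the levels $\Gamma_1(Np^m)$.
\item The points of weight $z^k$, $k\geq0$, and slope less than $k+1$ are
Zariski dense. They are classical, of level $\Gamma_1(N)\cap\Gamma_0(p)$.
\end{itemize}
Call a point of the second kind \emph{good} if $V_y$ is absolutely
irreducible; it then comes from a cusp form. Absolute irreducibility is a
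Zariski open condition. So on a component containing one absolutely
irreducible point the good points are Zariski dense, and the component is
cuspidal.

The curve $\cE$ is the union of those cuspidal components of the $\cC(N)$ whose
residual representation is the semisimplification of $\vf$. Since conductors
of lifts of $\vf$ are bounded, this is the part over $\vf$ of the cuspidal
eigencurve of any sufficiently divisible tame level, as in \cite[\S5]{P2}.
There $\cE$ is placed over the deformation space of $\vf$ instead of over
$\fX$. This makes no difference to us, since the two spaces have the same
complete local rings at absolutely irreducible points.

Let $\cC'\subset\cC(Ml)$ be the eigencurve of tame level
$\Gamma_1(M)\cap\Gamma_0(l)$. For $y\in\cC'$ we form $A_y$ and $B_y$ in weight
$\kappa_y$. The next statement is the usual cohomological construction of the
eigencurve.

\begin{prop}\label{sheaves}
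On a nilpotent thickening of $\cC'$ there are coherent sheaves $\cA$ and $\cB$,
and a map $i:\cA^{\oplus2}\to\cB$, with the following properties.
\begin{enumerate}
\item Let $y\in\cC'$ and let $t$ be a uniformiser of weight space at
$\kappa_y$. Then $t$ is a non-zero-divisor on the stalks $\cA_y$ and $\cB_y$,
and $i$ reduces modulo $t$ to $i:A_y^{\oplus2}\to B_y$.
\item The supports of $\cA$ and $\cB$ are $\cC(M)$ and $\cC'$.
\item If $y$ is good and its newform has level prime to $l$, then
$i:A_y^{\oplus2}\to B_y$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
We recall the construction, referring to \cite[\S\S3--4]{Han} and \cite{JN1};
see also \cite{Bel}. Over an affinoid $\Omega$ in weight space the modules
$\cD_\kappa$ form a family $\cD_\Omega$. For suitable pairs $(\Omega,h)$ the
modules $H^1(\Gamma',\cD_\Omega)^{\leq h}$ are defined and finite over
$\cO(\Omega)$. The spectra of their Hecke algebras glue to a rigid space, and
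the modules glue to a coherent sheaf $\cB$ with full support. Since
$\pi_{1*}\pi_1^*=l+1$, the modules for $\Gamma$ are Hecke stable direct
summands of those for $\Gamma'$. They glue to a sheaf $\cA$ on the same space,
and the degeneracy maps give $i$.

Take $\Omega$ to be a disc, with $t$ generating the ideal of $\kappa$. Free
groups have no $H^2$. So by Lemma \ref{basic}(1) the sequence
$$0\to H^1(\Gamma,\cD_\Omega)\xrightarrow{\ t\ }H^1(\Gamma,\cD_\Omega)
\to H^1(\Gamma,\cD_\kappa)\to0$$
is exact, and likewise for $\Gamma'$. This gives (1).

By (1) the supports have pure dimension one, and the points of weight $z^k$ and
slope less than $k+1$ are very Zariski dense in them. In this range of slopes,
Stevens' control theorem \cite[\S3.2]{Han} says that the natural map
$\cD_\kappa\to\Sym^kH^1(E)$ is an isomorphism on cohomology. By the
Eichler-Shimura isomorphism, these points are thus the systems of eigenvalues
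of such slope on classical forms of weight $k+2$ and level $\Gamma$, or
$\Gamma'$. The same is true on $\cC(M)$, or $\cC'$. Now Chenevier's comparison
theorem (\cite{Ch1}, \cite[Theorem 3.2.1]{JN2}) says that two reduced
eigencurves, for the same weight space and Hecke algebra, coincide if they
share a very Zariski dense set of weights and systems of eigenvalues. This
gives (2). At a good point the control theorem identifies $i$ with the
classical degeneracy map, so (3) is Atkin-Lehner theory.
\end{proof}

The type of a component can be read off from a single point.

\begin{lem}\label{type}
Let $\cZ$ be an irreducible component of some $\cC(N)$, containing a point $x$
such that $V_x$ is unramified at $l$. Then:
\begin{enumerate}
\item $I$ acts unipotently on $V_y$ for every $y\in\cZ$.
\item If one $V_y$ is absolutely irreducible and ramified at $l$, then $\cZ$ is
generically special.
\item If the eigenvalues of $F$ on one $V_y$ do not have ratio $l^{\pm1}$, then
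$\cZ$ is generically unramified principal series.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma\in I$. By Grothendieck's monodromy theorem its eigenvalues on
each $V_y$ are roots of unity. So the analytic function $\tr\sigma$ takes only
countably many values on $\cZ$. An affinoid open of $\cZ$ has uncountably many
points, so one value is taken infinitely often on it. Hence $\tr\sigma$ is
constant, and equal to its value $2$ at $x$.

(2) As $G$ spans $\End(V_y)$, there are $g\in G$ and $\sigma\in I$ with
$\tr(g\sigma)\neq\tr(g)$ at $y$. This inequality then holds outside a discrete
set. Where it holds, $I$ acts unipotently and non-trivially, so the monodromy
operator is non-zero.

(3) The function $l\,\tr(F)^2-(l+1)^2\det(F)$ is non-zero at $y$, hence
outside a discrete set. Where it is non-zero, the ratio of the eigenvalues is
not $l^{\pm1}$. There the monodromy operator vanishes, the representation is
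unramified by (1), and the associated principal series is irreducible.
\end{proof}

For $x\in\cC'$ we have $B_x\neq0$, by Proposition \ref{sheaves} and Nakayama's
lemma. So Theorem \ref{key} applies whenever $V_x$ satisfies $(\ast)$.

\begin{thmll}
If $x\in\cC'$ and $V_x$ satisfies $(\ast)$, then $x$ lies on a generically
principal series component of $\cC'$.
\end{thmll}

\begin{proof}
By Theorem \ref{key}(1), $\cA_x\neq0$. So $x$ lies on a component $\cZ'$ of
$\cC(M)$. A good point of $\cZ'$ is a cusp form of level prime to $l$. Its
local component at $l$ is infinite dimensional, so its Satake parameters do not
have ratio $l^{\pm1}$. Apply Lemma \ref{type}(3).
\end{proof}

\begin{thmlr}
If $x\in\cC'$ and $V_x$ satisfies $(\ast)$, then $x$ lies on a generically
special component of $\cC'$.
\end{thmlr}

\begin{proof}
Let $\cQ$ be the cokernel of $i:\cA^{\oplus2}\to\cB$, and let $t$ be a
uniformiser at $\kappa_x$. By Theorem \ref{key}(3), $\cQ_x\neq0$. Moreover $t$
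is a non-zero-divisor on $\cQ_x$. Indeed, if $tb=i(a)$, then $a=ta'$ by
Theorem \ref{key}(2), and so $b=i(a')$. The support of $\cQ$ therefore has
dimension one at $x$, and it contains a component $\cZ$ of $\cC'$ through $x$.

Let $y$ be a good point of $\cZ$. Since $\cQ_y\neq0$, Nakayama's lemma shows
that $A_y^{\oplus2}\to B_y$ is not onto. By Proposition \ref{sheaves}(3), $l$
divides the level of the newform of $y$. So $V_y$ is ramified at $l$ by
\cite{Car}. Apply Lemma \ref{type}(2).
\end{proof}

It remains to move a given point of $\cE$ onto $\cC'$.

\begin{proof}[Proof of Theorem A]
Locally at $l$ we have $V_x=\psi\oplus\psi\chi$ for some character $\psi$. By
class field theory, $\psi|_I$ is the restriction of a Dirichlet character of
$l$-power conductor. Twisting by such a character, with the corresponding
scaling of $U_p$, is an automorphism of $\fX\times\mathbb{G}_m$. It permutes
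the classical finite slope cusp forms with level supported in $S$. So it
identifies $\cE$ with the eigencurve over a twist of $\vf$, and it preserves
the generic type of each component. We may therefore assume that $V_x$
satisfies $(\ast)$.

Let $\cZ_0$ be a component of $\cE$ through $x$. It lies in $\cC(Ml^c)$ for
some $c$ and some $M$ prime to $lp$. As $S$ contains a prime other than $l$ and
$p$, we may take $M\geq5$. By Lemma \ref{type}(1) and \cite{Car}, the local
component at $l$ of each good point of $\cZ_0$ has a non-zero Iwahori fixed
vector. These points thus lie on $\cC'$. They are Zariski dense in $\cZ_0$, so
$x\in\cC'$.

The two preceding theorems now give a generically special component $\cZ$ and a
generically principal series component $\cZ'$ through $x$. Both are cuspidal,
because $V_x$ is absolutely irreducible. Both lie over $\vf$, because they are
connected and contain $x$. So they are components of $\cE$.
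\end{proof}

\begin{rem}
Theorem A also holds for $S=\{l,p,\infty\}$. There is a prime $q\notin S$ such
that the eigenvalues of $F_q$ on $V_x$ do not have ratio $q^{\pm1}$. Otherwise
the semisimple representation $\End(V_x)$ would have trace $2+\chi+\chi^{-1}$
by Chebotarev's theorem, contradicting Schur's lemma. Apply Theorem A to
$S\cup\{q\}$. By Lemma \ref{type}(3), with $q$ in place of $l$, each of the two
components contains a Zariski dense set of cusp forms of level prime to $q$. So
both belong to the eigencurve for $S$.
\end{rem}

\end{document}
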